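\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\diag}{diag}
\def\endproof{$\hfill \square$}

\begin{document}
\title{An elementary proof of the boundedness theorem for finite flat
group schemes in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.} Consider a discrete valuation ring of mixed
characteristic $(0,p)$ with ramification index $e$, and let $p^r$ be the
least power of $p$ that exceeds $e/(p-1)$. We prove that a homomorphism of
finite flat commutative group schemes which is generically an isomorphism
is invertible up to $p^{2r}$. This gives the boundedness theorem of
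Bondarko, Liu, and Vasiu--Zink. The proof needs only Cartier duality, the
$p$-adic exponential, and the lifting of complete intersections. It treats
all primes and all residue fields at once. In an independent last section
we recover the finer exponents of Vasiu and Zink in a few lines, and we
show that $2r$ cannot always be replaced by $r$.

\section{Introduction}

Fix a prime $p$ and a discrete valuation ring $V$ of mixed characteristic
$(0,p)$, with uniformizer $\pi$, fraction field $K$, residue field $k$, and
ramification index $e$. All group schemes below are commutative, and $G$
and $H$ denote finite flat group schemes over $V$ whose orders are powers
of $p$. As in \cite{VZ}, we write $G\lceil p^n\rceil$ for the flat closed
subgroup scheme of $G$ with generic fiber $G_K[p^n]$. We put
$$r:=\min\Big\{i\ge 0\;\Big|\;p^i>\frac{e}{p-1}\Big\}
=\Big\lfloor\log_p\frac{pe}{p-1}\Big\rfloor .$$
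Our purpose is to prove the following explicit form of \cite{VZ},
Theorem 1 directly from the {\it Hopf algebras} of the group schemes.

\begin{thm}\label{T1}
Put $s:=2r$. Let $f:G\to H$ be a homomorphism such that $f_K$ is an
isomorphism. Then:

\medskip {\bf (a)} Both $\Ker(f_k)$ and $\Coker(f_k)$ are killed by $p^r$.

\smallskip {\bf (b)} Some homomorphism $f':H\to G$ satisfies
$f'\circ f=p^s\id_G$ and $f\circ f'=p^s\id_H$.

\smallskip {\bf (c)} If $H$ is a truncated Barsotti--Tate group of level
$n>s$, then $f$ maps $G\lceil p^{n-s}\rceil$ isomorphically onto
$H[p^{n-s}]$.
\end{thm}

The existence of such an $s$ goes back to Bondarko \cite{Bon1}, who works
with {\it Cartier modules} of formal groups, and to Liu, who uses {\it
deformation theory} in \cite{Liu1} and {\it Breuil--Kisin modules} in
\cite{Liu2}. Vasiu and Zink \cite{VZ} start from the classification of
finite flat group schemes by {\it Breuil modules}, reduce to truncated
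Barsotti--Tate groups, and then study Eisenstein polynomials coefficient by
coefficient. Our proof uses no classification, no embedding into a formal
or $p$-divisible group, and no Galois action. It rests on one comparison of
norms (Lemma \ref{L1}). This yields a lifting statement (Proposition
\ref{P1}), which gives both (a) and (b). In particular, the following two
consequences become elementary.

\begin{cor}\label{C1}
For every homomorphism $h:G_K\to H_K$, the multiple $p^{2r}h$ comes from a
homomorphism $G\to H$. Thus for $e\le p-2$ the generic fiber functor is
fully faithful.
\end{cor}

\begin{cor}\label{C2}
Let $G$ and $H$ be truncated Barsotti--Tate groups of level $n>2r$. Then
for every homomorphism $h:G_K\to H_K$, the restriction $h[p^{n-2r}]$ is
defined over $V$. Thus the generic fiber functor is fully faithful on
$p$-divisible groups over $V$.
\end{cor}

The last sentences of the corollaries are the theorems of Raynaud
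(\cite{R}, Corollary 3.3.6) and of Tate (\cite{T}, Theorem 4, over $V$).
The first sentences correspond to \cite{VZ}, Corollaries 2 and 3.

We have $2r\le 2\log_pe+2$, which for every $e$ is smaller than the general
estimate $(\log_pe+\ord_pe+2)(\ord_pe+2)$ of \cite{VZ}. That paper also has
a finer formula, which depends on a uniformizer and is sometimes smaller
than $2r$; it equals $r$ when $p\nmid e$. We reprove this formula in
Proposition \ref{P2}, and for that supplement we do use Breuil modules.
Bondarko states (b) with $s=r$ for all $V$ (see \cite{Bon2}, Theorem 1.1).
Example 2 shows that this value is too small for $p=5$ and
$V=W(k)[5^{1/15}]$, where $2r$ is optimal.

Several ideas are borrowed. Part (a) is due to Bondarko, as is the plan of
bounding $\Ker(f_k)$ first and then dualizing (\cite{Bon2}, Section 5).
Improving a congruence by taking $p$-th powers is the device of Drinfeld's
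rigidity lemma (\cite{Ka}, Section 1.1). Lemma \ref{L1} is close, in dual
form, to the bound $p^{1/(p-1)}$ for the cokernel of the Hodge--Tate map
(see \cite{Fo} and \cite{Fa}), although we use neither that bound nor its
proofs. The formal deductions of (c) and of the corollaries from (b) follow
\cite{VZ}.

Section 2 contains two lemmas and the lifting statement. Theorem \ref{T1}
is proved in Section 3 and the corollaries in Section 4. Section 5, on
which nothing else depends, concerns the value of $s$.

\section{Hopf algebras}

In this section $V$ is complete and $q:=p^r$. Tensor products are over $V$,
and a bar denotes reduction modulo $\pi$.

Let $S$ be a finite flat $V$-algebra. For $0\le i<r$ we have
$(p-1)p^i\le e$, hence $(1+\pi^{p^i}S)^p\subseteq 1+\pi^{p^{i+1}}S$.
Therefore
\begin{equation}\label{F1}
(1+\pi S)^q\subseteq 1+\pi^qS.
\end{equation}
On the other hand $q>e/(p-1)$. So for $a\in\pi^qS$ the elements $a^n/n!$
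with $n\ge1$ lie in $\pi^qS$ and tend to $0$. Moreover, $\exp$ and $\log$
are inverse isomorphisms between the groups $\pi^qS$ and $1+\pi^qS$,
functorially in $S$.

Let $f:G\to H$ be as in Theorem \ref{T1}. Let $B$ and $A$ be the Hopf
algebras of the Cartier duals $G^{\rm t}$ and $H^{\rm t}$, respectively.
By means of $f^{\rm t}$ we regard $B$ as a Hopf subalgebra of $A$ with
$B_K=A_K$. We write $\Delta$ for the comultiplication. For a $V$-algebra
$R$ and a unit $g$ of $A\otimes R$, let
$$\partial g:=(g\otimes_Rg)\,\Delta(g)^{-1}\in(A\otimes A\otimes R)^\times,$$
and define $\partial$ on $(B\otimes R)^\times$ in the same way. These maps
are homomorphisms. Cartier duality says that
$$G(R)=\{g\in(B\otimes R)^\times\mid\partial g=1\},\qquad
H(R)=\{g\in(A\otimes R)^\times\mid\partial g=1\},$$
and that $f$ is induced by $B\otimes R\to A\otimes R$. This map is
injective if $R$ is flat over $V$.

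\subsection{Basic lemmas}

\begin{lemma}\label{L1}
Let $a\in\pi^qA$, and suppose that $c:=a\otimes1+1\otimes a-\Delta(a)$ lies
in $\pi^qB\otimes B$. Then $a^n/n!\in\pi B$ for all $n\ge1$.
\end{lemma}
{\bf Proof.} Give $B_K$ and $B_K\otimes B_K$ the maximum norms defined by
$V$-bases of $B$ and $B\otimes B$. They are submultiplicative, and
$$\|\Delta(b)\|\le\|b\|,\qquad \|b\otimes b'\|=\|b\|\,\|b'\|.$$
Put $a_n:=a^n/n!$. As $a_n\to0$, the maximum $\mu:=\max_{n\ge1}\|a_n\|$
exists, and we must show that $\mu<1$. Suppose that $\mu\ge1=\|a_0\|$, and
let $n$ be the {\it largest} index with $\|a_n\|=\mu$. The $2n$-th divided
power of the identity $a\otimes1+1\otimes a=\Delta(a)+c$ reads
$$\sum_{i+j=2n}a_i\otimes a_j=\sum_{i+j=2n}\Delta(a_i)\,\frac{c^j}{j!}.$$
On the left, $a_n\otimes a_n$ has norm $\mu^2$. Every other term has an
index greater than $n$, hence a smaller norm. So the left side has norm
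$\mu^2$. On the right every term has norm less than $\mu$: for $j=0$
because $2n>n$, and for $j\ge1$ because $\|c^j/j!\|<1$. Thus $\mu^2<\mu$,
a contradiction.\endproof

\medskip The second lemma is a case of the standard fact that flat complete
intersections lift.

\begin{lemma}\label{L2}
Let $R$ be a finite flat $V$-algebra, and let $X\to\Spec\bar R$ be a torsor
under a finite group scheme $Z$ over $k$. Then there is an $R$-algebra
$R'$, finite and flat over $V$, such that $\Spec\bar R'\cong X$ over
$\bar R$.
\end{lemma}
{\bf Proof.} Over an algebraic closure of $k$, the local rings of $Z$ are
truncated polynomial rings (\cite{W}, Section 14.4). So $X$ is finite and
flat over $\bar R$, and its fibers are complete intersections. It suffices
to lift each local factor $C$ of $\mathcal O(X)$. Write $C$ as a quotient
of the completion $P$ of a polynomial ring over $R$ at a maximal ideal. By
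what we just said, the kernel of $\bar P\to C$ is generated by a regular
sequence. Lift it to $F_1,\dots,F_m\in P$. Then $\pi,F_1,\dots,F_m$ is a
regular sequence in the noetherian local ring $P$, and hence so is
$F_1,\dots,F_m,\pi$. Thus $P/(F_1,\dots,F_m)$ is flat over $V$ and reduces
to $C$. Being $\pi$-adically complete, it is finite over $V$.\endproof

\subsection{Lifting points}

\begin{prop}\label{P1}
Let $R$ be a finite flat $V$-algebra. Let $y\in H(R)$ and $x\in G(\bar R)$
satisfy $f(x)=\bar y$. Then there is a point $z\in G(R)$ with $f(z)=qy$ and
$\bar z=qx$.
\end{prop}
{\bf Proof.} We use multiplicative notation. Lift $x$ to a unit $\tilde x$
of $B\otimes R$ and put $g:=y\tilde x^{-1}$. Then
$$g\in1+\pi A\otimes R,\qquad
\partial g=(\partial\tilde x)^{-1}\in1+\pi B\otimes B\otimes R.$$
By (\ref{F1}), the same relations hold for $g^q$ and $\partial(g^q)$ with
$\pi^q$ in place of $\pi$. Choose a $V$-basis $(\rho_l)$ of $R$ and write
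$\log(g^q)=\sum_lb_l\otimes\rho_l$ with $b_l\in\pi^qA$. Then
$$\sum_l\big(b_l\otimes1+1\otimes b_l-\Delta(b_l)\big)\otimes\rho_l
=\log\partial(g^q)\in\pi^qB\otimes B\otimes R.$$
So Lemma \ref{L1} applies to each $b_l$, and therefore
$$g^q=\prod_l\;\sum_{n\ge0}\frac{b_l^n}{n!}\otimes\rho_l^n\in1+\pi B\otimes R.$$
Hence $z:=y^q=g^q\tilde x^q$ is a unit of $B\otimes R$ which reduces to
$x^q$. As $\partial z=(\partial y)^q=1$, it lies in $G(R)$.\endproof

\section{Proof of Theorem \ref{T1}}

Part (b) says that the comorphism of $p^sf_K^{-1}$ carries $\mathcal O(G)$
into $\mathcal O(H)$. Indeed, by flatness a morphism $H\to G$ with generic
fiber $p^sf_K^{-1}$ is a homomorphism and satisfies the two identities.
This inclusion and part (a) can be checked after completion. So in proving
(a) and (b) we may take $V$ complete. Let $Z$ and $Y$ be the kernel and the
image of $f_k$, so that $G_k\to Y$ is a $Z$-torsor.

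\medskip {\bf (a)} By Lemma \ref{L2} there is a finite flat $V$-algebra $R$
with $\Spec\bar R=Z$. Apply Proposition \ref{P1} to $y=0$ and to the
inclusion $x:Z\to G_k$. We get $z\in G(R)$ with $f(z)=0$ and $\bar z=qx$.
As $f$ is injective on $G(R)$, we have $z=0$. Thus $q$ kills $Z$. Applying
this to $f^{\rm t}$, we see that $q$ kills
$\Ker(f^{\rm t}_k)=\Coker(f_k)^{\rm t}$, and hence $\Coker(f_k)$.

\medskip {\bf (b)} Let $R:=\mathcal O(H)$ and $y:=q\id_H\in H(R)$. By (a)
we have $\bar y\in Y(\bar R)$. The fiber $X$ of $G_k\to Y$ over $\bar y$ is
a $Z$-torsor over $\bar R$. Lift it to $R'$ by Lemma \ref{L2}. The
inclusion $\bar R\subseteq\bar R'$ makes $R$ a direct summand of the
$V$-module $R'$, so $R_K\cap R'=R$.

The projection $X\to G_k$ is a point $x\in G(\bar R')$ with $f(x)=\bar y$.
By Proposition \ref{P1}, the point $qy=q^2\id_H$ lifts to $G(R')$. Thus the
comorphism of $q^2f_K^{-1}=p^sf_K^{-1}$ carries $\mathcal O(G)$ into
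$R_K\cap R'=R$, as required.

\medskip {\bf (c)} Multiplication by $p^s$ identifies $H/H[p^s]$ with
$H[p^{n-s}]$. The homomorphism $f'$ vanishes on the flat group scheme
$H[p^s]$, since it does so generically. Hence it induces a homomorphism
$j:H[p^{n-s}]\to G$ whose generic fiber is the restriction of $f_K^{-1}$.
By flatness, $j$ factors through $G\lceil p^{n-s}\rceil$ and is inverse to
the restriction of $f$.\endproof

\section{Proofs of Corollaries \ref{C1} and \ref{C2}}

Let $\Gamma\subseteq G\times_VH$ be the schematic closure of the graph of
$h$. Theorem \ref{T1} (b), applied to the projection $\Gamma\to G$, gives a
homomorphism $G\to\Gamma$. Its composite $h'$ with $\Gamma\to H$ extends
$p^{2r}h$. As $r=0$ for $e\le p-2$, Corollary \ref{C1} follows.

In the situation of Corollary \ref{C2}, flatness shows that $h'$ induces a
homomorphism $G[p^{n-2r}]\cong G/G[p^{2r}]\to H[p^{n-2r}]$. Its generic
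fiber is $h[p^{n-2r}]$. For $p$-divisible groups we apply this at every
level $n$. The extensions are unique, hence compatible.\endproof

\section{Formulas for $s$}

Here, as in \cite{VZ}, we take $V$ complete and $k$ perfect. Let
$E\in W(k)[u]$ be the Eisenstein polynomial of $\pi$. Give
$\mathfrak S:=W(k)[[u]]$ the Frobenius lift $\sigma$ with $\sigma(u)=u^p$,
and put $M^{(\sigma)}:=\mathfrak S\otimes_{\sigma,\mathfrak S}M$. A {\it
Breuil module} is a finitely generated $\mathfrak S$-module $M$, killed by
a power of $p$ and without $u$-torsion, together with a linear map
$\varphi:M^{(\sigma)}\to M$ whose cokernel is killed by $E$. We use the
following theorem: the finite flat group schemes of $p$ power order over
$V$ form an additive category antiequivalent to that of Breuil modules
(\cite{Ki}, Theorem 2.3.5 for $p>2$; \cite{Kim}, \cite{Lau}, \cite{Liu3}
for $p=2$).

After inverting $u$, the map $\varphi$ is a surjection between modules of
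the same finite length. So $\varphi$ is injective, and there is a unique
map $\psi:M\to M^{(\sigma)}$, functorial in $M$, with
\begin{equation}\label{F2}
\varphi\psi=E,\qquad\psi\varphi=E.
\end{equation}

Let $M\to N$ be the morphism that corresponds to a homomorphism $f$. By
taking schematic closures, one sees that $f_K$ is an isomorphism if and
only if $f$ is both a monomorphism and an epimorphism of finite flat group
schemes. The kernel of $M\to N$, and its cokernel modulo $u$-power torsion,
are Breuil modules. So the condition means that $M\subseteq N$ and that
$Q:=N/M$ is killed by a power of $u$ (cf.\ \cite{VZ}, Proposition 1). In
that case $Q$ inherits $\varphi$, $\psi$, and (\ref{F2}), and
$p^sf_K^{-1}$ extends if and only if $p^sQ=0$.

Let $E_0$ be the sum of the monomials of $E$ of degree divisible by $p$.
The use of $E_0$ and the recursion below come from \cite{VZ}. The inclusion
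$EI\subseteq I'$ below is taken from the work of Li and Liu \cite{LL} on
prismatic cohomology; see also \cite{GL}.

\begin{prop}\label{P2}
Suppose that $E_0(\pi)V=\pi^dV$, and put $\delta:=\lceil d/e\rceil$. Then
for every $i\ge0$, parts (b) and (c) of Theorem \ref{T1} hold with
$$s=i\delta+\Big\lfloor\frac{d}{(p-1)p^i}\Big\rfloor.$$
\end{prop}
{\bf Proof.} Let $I$ be the annihilator of $Q$. As $\mathfrak S$ is free
over $\sigma(\mathfrak S)$ on $1,u,\dots,u^{p-1}$, the annihilator of
$Q^{(\sigma)}$ is $I':=\bigoplus_{l=0}^{p-1}u^l\sigma(I)$. In particular,
$u^t\sigma(a)\in I'$ if and only if $u^{\lfloor t/p\rfloor}a\in I$. By
(\ref{F2}), multiplication by $E$ on $Q^{(\sigma)}$ factors through $Q$, so
$EI\subseteq I'$.

Suppose that $p^ju^t\in I$. Then $I'$ contains $p^ju^tE$, and hence its
component $p^ju^tE_0$. The ideal $(E,E_0)$ is the preimage of $\pi^dV$ in
$\mathfrak S$, so it contains $u^d$ and $p^\delta$. Therefore
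$${\rm(i)}\quad p^ju^{\lfloor(t+d)/p\rfloor}\in I,\qquad\qquad
{\rm(ii)}\quad p^{j+\delta}u^{\lfloor t/p\rfloor}\in I.$$
Write $E_0=\sigma(a)$. The constant term of $a$ is $p$ times a unit, and
$p^ju^{\lfloor t/p\rfloor}a\in I$. If $t\ge1$, it follows that
$p^ju^{t-1}a\in I$, and so
$${\rm(iii)}\quad p^{j+1}u^{t-1}\in I.$$
Now let $t$ be minimal with $u^t\in I$. By (i) we have $t\le d/(p-1)$.
Applying (ii) $i$ times and then (iii) $\lfloor t/p^i\rfloor$ times, we get
$p^s\in I$. This is (b), and (c) follows as in Section 3.\endproof

\medskip In the notation of \cite{VZ}, Section 3, we have
$d=\tau(\pi)e+\iota(\pi)$ and $\delta=\tau(\pi)+\epsilon$. So the exponent
$s$ of that paper is the minimum over $i$ of the numbers in Proposition
\ref{P2}, for a suitable $\pi$.

\medskip\noindent {\bf Example 1} If $p\nmid e$, then $d=e$, and $i=r$
gives $s=r$. For $V=\mathbb Z_p[\zeta_{p^n}]$ with $n\ge1$ we have $r=n$,
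and the generic isomorphism $\mathbb Z/p^n\mathbb Z\to\mu_{p^n}$ is zero on
the special fiber. So the exponent in Theorem \ref{T1} (a) is sharp.

\medskip\noindent {\bf Example 2} Let $p=5$ and $E=u^{15}-5$, so that
$r=1$. We show that (b) fails for $s=1$. Put
$$Q:=\mathfrak S/(u^3-5,u^4)\oplus\mathfrak S/(5,u^2)\oplus\mathfrak S/(5,u),$$
with standard generators $x_1,x_2,x_3$. Then $5x_1=u^3x_1\ne0$ and
$25Q=0$. The module
$$Q^{(\sigma)}=\mathfrak S/(E,u^{20})\oplus\mathfrak S/(5,u^{10})\oplus
\mathfrak S/(5,u^5)$$
is killed by $E$. Let $w$ be the generator of its last summand. Let
$\varphi$ be zero on the first two summands, and put
$$\varphi(w):=x_2-ux_1,\qquad\psi(x_1):=u^2w,\qquad\psi(x_2):=u^3w,\qquad
\psi(x_3):=0.$$
These formulas respect the defining relations. We have $\psi\varphi=0$,
while $\varphi\psi(x_1)=-u^3x_1=Ex_1$ and
$\varphi\psi(x_2)=\varphi\psi(x_3)=0$. So (\ref{F2}) holds.

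It remains to write $Q$ as $N/M$. Choose surjections
$\alpha_1:L_1\to Q^{(\sigma)}$ and $\alpha_2:L_2\to Q$ from finite free
$\mathfrak S$-modules. On $L:=L_1\oplus L_2$ we have the surjections
$$\alpha:=(\alpha_1,\psi\alpha_2):L\to Q^{(\sigma)},\qquad
\beta:=(\varphi\alpha_1,\alpha_2):L\to Q.$$
They satisfy $\beta\circ\diag(1,E)=\varphi\alpha$ and
$\alpha\circ\diag(E,1)=\psi\beta$. Over a local ring, two surjections onto
the same module from free modules of equal finite rank differ by an
isomorphism. So there is an isomorphism $\theta:L^{(\sigma)}\to L$ with
$\alpha\theta=\beta^{(\sigma)}$. The maps $\diag(1,E)\theta$ and
$\theta^{-1}\diag(E,1)$ satisfy (\ref{F2}) and lift $\varphi$ and $\psi$.
Hence $N:=L/25L$ and $M:=\Ker(N\to Q)$ are Breuil modules with $N/M=Q$.
For the corresponding homomorphism $f$, the generic fiber $f_K$ is an
isomorphism, but $5f_K^{-1}$ does not extend. Thus $s=2=2r$ is optimal for
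$V=W(k)[5^{1/15}]$.

\begin{thebibliography}{Bon2}

\bibitem[Bon1]{Bon1} M. V. Bondarko, {\it The generic fibre of finite group
schemes; a ``finite wild'' criterion for good reduction of Abelian
varieties}, Izv. Math. {\bf 70} (2006), 661--691.

\bibitem[Bon2]{Bon2} M. V. Bondarko, {\it Finite flat commutative group
schemes over complete discrete valuation fields: classification, structural
results; application to reduction of Abelian varieties},
arXiv:math/0412524.

\bibitem[Fa]{Fa} L. Fargues, {\it La filtration canonique des points de
torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 44} (2011), 905--961.

\bibitem[Fo]{Fo} J.-M. Fontaine, {\it Formes diff\'erentielles et modules
de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math.
{\bf 65} (1982), 379--409.

\bibitem[GL]{GL} O. Gabber and S. Li, {\it Bounding crystalline torsion
from \'etale torsion}, arXiv:2506.13543.

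\bibitem[Ka]{Ka} N. Katz, {\it Serre--Tate local moduli}, Lecture Notes in
Math. {\bf 868}, Springer, 1981, 138--202.

\bibitem[Kim]{Kim} W. Kim, {\it The classification of $p$-divisible groups
over $2$-adic discrete valuation rings}, Math. Res. Lett. {\bf 19} (2012),
121--141.

\bibitem[Ki]{Ki} M. Kisin, {\it Crystalline representations and
$F$-crystals}, Progr. Math. {\bf 253}, Birkh\"auser, 2006, 459--496.

\bibitem[Lau]{Lau} E. Lau, {\it Relations between Dieudonn\'e displays and
crystalline Dieudonn\'e theory}, Algebra Number Theory {\bf 8} (2014),
2201--2262.

\bibitem[LL]{LL} S. Li and T. Liu, {\it On the $u^\infty$-torsion submodule
of prismatic cohomology}, arXiv:2204.03411.

\bibitem[Liu1]{Liu1} T. Liu, {\it Potentially good reduction of
Barsotti--Tate groups}, J. Number Theory {\bf 126} (2007), 155--184.

\bibitem[Liu2]{Liu2} T. Liu, {\it Torsion $p$-adic Galois representations
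and a conjecture of Fontaine}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 40}
(2007), 633--674.

\bibitem[Liu3]{Liu3} T. Liu, {\it The correspondence between Barsotti--Tate
groups and Kisin modules when $p=2$}, J. Th\'eor. Nombres Bordeaux {\bf 25}
(2013), 661--676.

\bibitem[R]{R} M. Raynaud, {\it Sch\'emas en groupes de type
$(p,\dots,p)$}, Bull. Soc. Math. France {\bf 102} (1974), 241--280.

\bibitem[T]{T} J. Tate, {\it $p$-divisible groups}, Proc. Conf. Local
Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[VZ]{VZ} A. Vasiu and T. Zink, {\it Boundedness results for finite
flat group schemes over discrete valuation rings of mixed characteristic},
J. Number Theory {\bf 132} (2012), 2003--2019; arXiv:0911.2474.

\bibitem[W]{W} W. C. Waterhouse, {\it Introduction to affine group
schemes}, Grad. Texts in Math. {\bf 66}, Springer, 1979.

\end{thebibliography}
\end{document}
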